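# Sharp bounds for the Lebesgue constant of the Legendre–Gauss–Lobatto points

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lebesgue constant $\Lambda_n$ of polynomial interpolation of degree $n$ at the Legendre–Gauss–Lobatto points, which are the Fekete points of an interval, is studied. For every $n\ge1$ it is shown to lie strictly between $\frac2\pi\ln n+C$ and $\frac2\pi\ln(n+1)+C$, where $C=0.68315\cdots$ is given in closed form and is best possible in both bounds. This proves a 1998 conjecture of Hesthaven in a sharper form, and shows that $\Lambda_n$ is strictly increasing. A three-term asymptotic approximation is also derived.

## 1. Introduction and main result

Let $-1=x_0<x_1<\cdots<x_n=1$ be the zeros of $\omega(x)=(1-x^2)P_n'(x)$, where $P_n$ is the Legendre polynomial of degree $n\geq 1$. These are the Legendre–Gauss–Lobatto points. Their fundamental polynomials, Lebesgue function and Lebesgue constant are
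$$
\ell_k(x)=\frac{\omega(x)}{\omega'(x_k)(x-x_k)},\qquad
\lambda_n(x)=\sum_{k=0}^n|\ell_k(x)|,\qquad
\Lambda_n=\max_{-1\le x\le1}\lambda_n(x).
$$
The points maximise the modulus of the Vandermonde determinant on $[-1,1]$, and are the standard nodes of spectral element methods.

Fejér [9] proved in 1932 that $\sum_k\ell_k^2\le1$ on $[-1,1]$, whence $\Lambda_n\le(n+1)^{1/2}$. Sündermann [16] obtained the correct order $\Lambda_n=\mathcal O(\ln n)$. On the basis of computations, Hesthaven [11] conjectured that
$$
\Lambda_n\le\frac2\pi\ln(n+1)+0.685. \tag{1.1}
$$
Bruni Bruno and Erb [4] give a recent account, in which the constant in Sündermann's estimate is recorded as unknown and (1.1) as a conjecture.

Our aim is to prove (1.1) with the optimal constant, together with a matching lower bound. For Legendre series, as opposed to interpolation, the monotonicity of the Lebesgue constants was proven by Qu and Wong [15]. Recent work on other extremal problems for the $\ell_k$, with arbitrary nodes, can be found in [18] and [20].

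The main result is Theorem 1.1. It is deduced in Section 2 from a comparison theorem (Theorem 1.4) and a summation theorem (Theorem 1.5), which are proven in Sections 3 and 4. The proofs of all lemmas are collected in Appendix A.

Throughout we write
$$
\rho=n+\tfrac12,\qquad N=n(n+1)=\rho^2-\tfrac14 .
$$
With $\gamma$ denoting Euler's constant, define
$$
C=\frac2\pi\left\{\gamma+\ln\frac{8\sqrt2}{\pi}\right\}-\frac12=0.68315\cdots. \tag{1.2}
$$
Next, let $0=j_{1,0}<j_{1,1}<\cdots$ be the nonnegative zeros of the Bessel function $J_1$, and set
$$
C_1=\frac1\pi\int_0^\infty\frac{t^{1/2}(e^t+1)}{e^{2t}+1}\,dt+2\sum_{k=0}^\infty d_k,\qquad
d_k=\frac{(2/\pi)^{1/2}}{|J_0(j_{1,k})|}-\left\{\pi\left(k+\tfrac14\right)\right\}^{1/2}. \tag{1.3}
$$
The series will be seen to converge absolutely. Numerically $C_1\approx0.142$, although we do not use this value.

**Theorem 1.1.** *For $n=1,2,3,\ldots$*
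$$
\frac2\pi\ln n+C<\Lambda_n<\frac2\pi\ln(n+1)+C. \tag{1.4}
$$
*In particular (1.1) holds, and $\Lambda_n<\Lambda_{n+1}$. Moreover*
$$
\Lambda_n=\frac2\pi\ln\rho+C+\frac{C_1}{\rho^{3/2}}+o\left(\rho^{-3/2}\right)\qquad(n\to\infty). \tag{1.5}
$$

*Remark 1.* Let $\Lambda_n^*$ be the least Lebesgue constant of any $n+1$ nodes in $[-1,1]$. It is known that $\Lambda_n^*>\frac2\pi\ln(n+1)+0.5212$ (see [5, 10]), and that $\Lambda_n^*-\frac2\pi\ln n\to\frac2\pi\{\gamma+\ln(4/\pi)\}$ (see [19]). Hence $\Lambda_n-\Lambda_n^*<0.162$ in every degree, and this difference tends to $\frac3\pi\ln2-\frac12=0.1619\cdots$.

*Remark 2.* Products of the points $x_k$ are Fekete points for tensor product polynomials on the cube $[-1,1]^d$ [1]. Their Lebesgue constant is $\Lambda_n^d$, so (1.4) gives sharp bounds in that case too.

The degrees $n\le4$ will be treated directly. *Unless otherwise stated, we assume from now on that $n\ge5$.*

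We work with a variable $s$ in which the nodes are exactly equally spaced, namely a nonoscillatory phase function. The inversion of such a phase to study zeros is a familiar technique; see Lorch and Szegő [12] and Bremer [2]. Integral representations of Nicholson type for Legendre and Jacobi functions are due to Durand [8]; see also Bremer and Rokhlin [3]. We use a representation of this type, and verify it directly.

Let $W=\sinh^2(\frac12t)\sin^2\alpha$, and denote by
$$
\langle\phi(W)\rangle=\frac{2\rho}{\pi}\int_0^\infty\int_0^{\pi/2}e^{-\rho t}\phi(W)\,d\alpha\,dt
$$
the mean of $\phi(W)$ with respect to the indicated probability measure. Define
$$
G(v)=\langle f(vW)\rangle\quad(v\ge0),\qquad f(p)=\frac{1+2p}{(1+p)^{1/2}}, \tag{1.6}
$$
and
$$
\beta=\frac{3}{8(\rho^2-1)},\qquad \kappa=\frac{\rho^2-1}{\rho^2-4}.
$$

**Lemma 1.2.** *For $v\ge0$*
$$
1\le G(v)\le1+\beta v,\qquad \left|G(v)-\frac{2\rho\, v^{1/2}}{\pi N}\right|\le1, \tag{1.7}
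$$
*and $D=G^2(v)-1$ satisfies*
$$
\tfrac34v\le(\rho^2-1)\left(D+\kappa^2D^2\right). \tag{1.8}
$$

The phase is given by
$$
s=\rho\int_0^\theta\frac{d\varphi}{G(\csc^2\varphi)}\qquad(0\le\theta\le\pi). \tag{1.9}
$$
Let $\theta=\Theta(s)$ be the inverse function, and put $X(s)=-\cos\Theta(s)$. With any function $Y$ having a positive derivative we associate
$$
K_Y(s,t)=\frac{\{Y'(s)Y'(t)\}^{1/2}}{|Y(s)-Y(t)|},\qquad q_Y=(Y')^{1/2}\left\{(Y')^{-1/2}\right\}''. \tag{1.10}
$$
Thus $-2q_Y$ is the Schwarzian derivative of $Y$. For $Y=X$ we simply write $K$ and $q$.

**Lemma 1.3.** *The function $X$ maps $[0,n\pi]$ onto $[-1,1]$, has a continuous positive derivative there, and satisfies $X(n\pi-s)=-X(s)$. For $k=0,1,\ldots,n$*
$$
X(k\pi)=x_k,\qquad X'(k\pi)=\frac{2}{\pi NP_n^2(x_k)}, \tag{1.11}
$$
$$
|\ell_k(X(s))|=|\sin s|\,K(s,k\pi)\qquad(s\ne k\pi). \tag{1.12}
$$
*With $v=\csc^2\Theta(s)$ and $0<s<n\pi$,*
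$$
X'(s)=\rho^{-1}G(v)\sin\Theta(s),\qquad \rho^2q(s)=N\{G^2(v)-1\}-\tfrac14. \tag{1.13}
$$
*Finally, for $0<s\le\frac12n\pi$,*
$$
\Theta(s)\ge\frac s\rho,\qquad 0\le\frac{s+\frac14\pi}{\rho}-\Theta(s)\le\beta\cot\Theta(s). \tag{1.14}
$$

We compare $X$ with elementary functions. For $n<r<n+1$ let
$$
a=\tfrac12\pi(r-n),\qquad \theta_r(s)=\frac{s+a}{r}=\frac\pi2+\frac{s-\frac12n\pi}{r},\qquad X_r(s)=-\cos\theta_r(s).
$$
Write $K_r$ and $q_r$ for (1.10) with $Y=X_r$. Explicitly,
$$
K_r(s,t)=\frac{\{\sin\theta_r(s)\sin\theta_r(t)\}^{1/2}}{r\,|\cos\theta_r(s)-\cos\theta_r(t)|},\qquad q_r(s)=\frac{3\csc^2\theta_r(s)-1}{4r^2}. \tag{1.15}
$$

**Theorem 1.4.** *For $s\neq t$*
$$
K(s,t)\le K_{\rho+1/\rho}(s,t)\qquad(0\le s,t\le n\pi), \tag{1.16}
$$
$$
K(s,t)\ge K_{n+1/4}(s,t)\qquad(\pi\le s,t\le(n-1)\pi). \tag{1.17}
$$

*Remark 3.* The proof shows that $q>0$, and hence that $|\ell_k(X(s))|\le|\sin s|/|s-k\pi|$. This is a term-by-term form of Fejér's inequality, since the squares of the right-hand sides, summed over all integers $k$, equal $1$.

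It remains to sum the elementary kernels. With $\psi=\Gamma'/\Gamma$, let
$$
\eta(\tau)=2\psi(\tfrac12)-\psi(\tau)-\psi(1-\tau)\qquad(0<\tau<1).
$$

**Theorem 1.5.** *Let $n<r<n+1$ and $s=\pi(j+\tau)$, where $j\in\{0,\ldots,n-1\}$ and $0<\tau<1$. Put $\theta=\theta_r(s)$ and $S=\sin\theta$. Then*
$$
\sum_{k=0}^nK_r(s,k\pi)=\frac2\pi\ln r+C+\frac{h(\theta)+\eta(\tau)}{\pi}+E_1+E_2, \tag{1.18}
$$
*where*
$$
2\ln S\le h(\theta)\le\ln S,\qquad |E_2\sin s|\le\frac{\pi}{72(rS)^2}<\frac{0.044}{(rS)^2}, \tag{1.19}
$$
*and*
$$
E_1=\frac4\pi\int_0^\infty\frac{(S\sinh y)^{1/2}\cosh y}{\sinh^2y+S^2}\,b(e^{2ry})\,dy,\qquad
b(U)=\frac{U\cos(\frac34\pi-2a)+2^{-1/2}}{U^2-2U\cos2a+1}. \tag{1.20}
$$
*If $r\ge n+\frac14$ then $E_1\ge0$, and if $r\ge n+\frac12$ then $E_1<0.4\,(rS)^{-3/2}$.*

## 2. Proof of Theorem 1.1

We require three further results.

**Lemma 2.1.** *We have $\Lambda_1=1$, $\Lambda_2=\frac54$, $\Lambda_3=\frac32$ and $1.63<\Lambda_4<1.66$.*

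**Lemma 2.2.** *For real $B$ and $0<\tau<1$,*
$$
\sin(\pi\tau)\left\{B+\pi^{-1}\eta(\tau)\right\}\le\max\{B,1.34\}.
$$

**Lemma 2.3.** *Uniformly for $n\geq 5$ and $0\le s\le n\pi$,*
$$
w(s):=\frac{X'(s)}{X_\rho'(s)}=1+\mathcal O\left(\{\rho\sin\theta_\rho(s)\}^{-2}\right).
$$

For $m=1,\ldots,5$ the values of $\frac2\pi\ln m+C$ are
$$
0.683\cdots,\quad1.124\cdots,\quad1.382\cdots,\quad1.565\cdots,\quad1.707\cdots.
$$
Hence Lemma 2.1 gives (1.4) for $n\le4$, and we return to $n\ge5$.

**The upper bound.** Take $r=\rho+\rho^{-1}$, so that $r\ge\frac{125}{22}$, and let $z=r\sin\theta_r(s)$. Since $a>\frac14\pi$,
$$
0.78<r\sin\{\pi/(4r)\}\le z\le r .
$$
We apply (1.12), (1.16), Theorem 1.5 and Lemma 2.2, noting that $1.34+0.044z^{-2}<1.42$. The result is
$$
\lambda_n(X(s))\le\max\left\{\pi^{-1}\ln r+C+H(z),\ 1.42\right\}, \tag{2.1}
$$
where
$$
H(z)=\pi^{-1}\ln z+0.4z^{-3/2}+0.044z^{-2}.
$$
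This also holds at the nodes, where $\lambda_n=1$.

Now $H$ is a convex function of $\ln z$, and
$$
H(0.78)=0.573\cdots<0.583\cdots=H\left(\tfrac{125}{22}\right).
$$
Its maximum on $[0.78,r]$ is therefore $H(r)$, and consequently
$$
\Lambda_n\le\frac2\pi\ln r+C+\frac{0.4}{r^{3/2}}+\frac{0.044}{r^2}<\frac2\pi\ln r+C+\frac{0.42}{r^{3/2}}.
$$
Since $n+1-r\ge\frac7{22}$, $r^{1/2}>2.38$ and $r>\frac{11}{12}(n+1)$, we have
$$
\frac2\pi\ln\frac{n+1}{r}\ge\frac{2(n+1-r)}{\pi(n+1)}>\frac{0.2}{n+1}>\frac{0.42}{r^{3/2}}.
$$
This proves the upper bound of (1.4).

**The lower bound.** Take $r=n+\frac14$, so that $a=\frac18\pi$, and let
$$
s=s_n:=\pi\left(\left\lfloor\tfrac12(n-1)\right\rfloor+\tfrac12\right).
$$
Then $|\sin s|=1$ and $\eta(\tau)=0$. For odd $n$ we have $S=1$, and for even $n\ge6$ we have $S=\cos\{\pi/(2r)\}\ge1-\pi^2/(8r^2)$. In both cases $z:=rS>n+0.05$.

By (1.17), $K(s,k\pi)\ge K_r(s,k\pi)$ for $1\le k\le n-1$. For the two end nodes, (1.11), (1.13), $G\ge1$ and $\rho\le1.1n$ give
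$$
K(s,0)+K(s,n\pi)=\frac{2\{X'(s)X'(0)\}^{1/2}}{\sin^2\Theta(s)}\ge\frac{2(2/\pi)^{1/2}}{\rho^{3/2}}>\frac{1.38}{n^{3/2}}.
$$
On the other hand $\sin^2(a/r)<0.01S^2$, and so
$$
K_r(s,0)+K_r(s,n\pi)=\frac{2\{S\sin(a/r)\}^{1/2}\cos(a/r)}{r\{S^2-\sin^2(a/r)\}}<\frac{2a^{1/2}}{0.99\,z^{3/2}}<\frac{1.28}{n^{3/2}}.
$$
It follows from (1.12) and Theorem 1.5 that
$$
\Lambda_n\ge\sum_{k=0}^nK_r(s,k\pi)\ge\frac2\pi\ln z+C-\frac{0.044}{z^2}>\frac2\pi\ln n+C+\frac{0.03}{n}-\frac{0.044}{n^2}.
$$
This completes the proof of (1.4).

**The asymptotic approximation.** Take $r=\rho$, and write $\theta=\theta_\rho(s)$, $S=\sin\theta$ and $\varphi_k=\theta_\rho(k\pi)$.

Suppose first that $S<\frac14$. Then $\sin\theta_{\rho+1/\rho}(s)<\frac12$ for large $n$, and (2.1) and the convexity of $H$ in $\ln z$ give
$$
\lambda_n(X(s))\le\tfrac2\pi\ln\rho+C-\tfrac1\pi\ln2+o(1).
$$
By (1.4) the maximum is not attained at such a point when $n$ is large. We may therefore assume that $S\ge\frac14$, and all the following estimates are uniform in this range.

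The quotient $\{X(s)-X(k\pi)\}/\{X_\rho(s)-X_\rho(k\pi)\}$ is the mean of $w$ with respect to $\sin\varphi\,d\varphi$, where $\varphi=\theta_\rho$ runs between $\theta$ and $\varphi_k$. Over this interval the integral of $\sin\varphi$ is at least a positive constant times $|\theta-\varphi_k|$, and that of $\csc\varphi$ is $\mathcal O(|\theta-\varphi_k|\ln\rho)$. By Lemma 2.3 the quotient is thus $1+\mathcal O(\rho^{-2}\ln\rho)$. Since also $w(s)=1+\mathcal O(\rho^{-2})$, we obtain
$$
K(s,k\pi)=K_\rho(s,k\pi)\,w^{1/2}(k\pi)\left\{1+\mathcal O(\rho^{-2}\ln\rho)\right\}. \tag{2.2}
$$

Next consider
$$
\Sigma=|\sin s|\sum_{k=0}^nK_\rho(s,k\pi)\left\{w^{1/2}(k\pi)-1\right\}.
$$
Theorem 1.5 and Lemma 2.2 show that $|\sin s|\sum_kK_\rho(s,k\pi)=\mathcal O(\ln\rho)$. Hence, by Lemma 2.3, the terms with $\sin\varphi_k\ge\frac18$ contribute $\mathcal O(\rho^{-2}\ln\rho)$ to $\Sigma$.

For the other terms $|\cos\theta-\cos\varphi_k|$ is bounded away from zero, and we write
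$$
K_\rho(s,k\pi)\left\{w^{1/2}(k\pi)-1\right\}=\frac{S^{1/2}d_{n,k}}{\rho^{3/2}|\cos\theta-\cos\varphi_k|},\qquad
d_{n,k}=\rho\{X'(k\pi)\}^{1/2}-(\rho\sin\varphi_k)^{1/2}.
$$
By symmetry and Lemma 2.3, $d_{n,k}=d_{n,n-k}=\mathcal O\{(k+1)^{-3/2}\}$ for $k\le\frac12n$.

The Mehler–Heine formula [17, Thm. 8.1.1] states that $P_n(\cos(\zeta/n))\to J_0(\zeta)$, locally uniformly for complex $\zeta$. The zeros of $J_0'=-J_1$ are simple, so Hurwitz's theorem, applied to the derivatives, gives $|P_n(x_k)|\to|J_0(j_{1,k})|$ for each fixed $k$. Thus $d_{n,k}\to d_k$ by (1.11). By dominated convergence $\sum d_k$ converges absolutely, and
$$
\Sigma=\frac{2|\sin s|}{(\rho S)^{3/2}}\sum_{k=0}^\infty d_k+o(\rho^{-3/2}). \tag{2.3}
$$
Here we used $(1-\cos\theta)^{-1}+(1+\cos\theta)^{-1}=2S^{-2}$.

In (1.20) we now have $a=\frac14\pi$. On substituting $y=t/(2\rho)$, dominated convergence shows that $(\rho S)^{3/2}E_1$ tends to the integral term of (1.3). Combining this with (1.12), (1.18), (2.2) and (2.3) yields
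$$
\lambda_n(X(s))=\sin(\pi\tau)\left\{\frac2\pi\ln\rho+C+\frac{h(\theta)+\eta(\tau)}{\pi}+\frac{C_1}{(\rho S)^{3/2}}\right\}+o(\rho^{-3/2}).
$$
For large $\rho$ the function $\pi^{-1}\ln S+C_1(\rho S)^{-3/2}$ increases on $[\frac14,1]$. Hence (1.19) and Lemma 2.2 show that $\Lambda_n$ is at most the right-hand side of (1.5).

At $s=s_n$ we have $\tau=\frac12$, $S=1+\mathcal O(\rho^{-2})$ and $h(\theta)=\mathcal O(\rho^{-2})$. This gives the reverse inequality, and the theorem is proven. ∎

## 3. Proof of Theorem 1.4

We use Sturm comparison in the following form. This way of treating the Schwarzian derivative goes back to Nehari [13]; for the associated two-point distortion estimates see [6].

**Lemma 3.1.** *Let $Y$ and $Z$ be smooth with positive derivatives on a closed interval with end points $s\ne t$, and suppose that $q_Y\ge q_Z$ there.*

*(i) We have $K_Y(s,t)\le K_Z(s,t)$.*

*(ii) If $Y$, $Y''$, $Z$ and $Z''$ all vanish at $t$, then $|Y(s)|/Y'(s)\ge|Z(s)|/Z'(s)$.*

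Throughout this section we write
$$
v=\csc^2\Theta(s),\qquad v_r=\csc^2\theta_r(s),\qquad D=G^2(v)-1.
$$

**Proof of (1.16).** Let $r=\rho+\rho^{-1}$, $\delta=\rho^{-2}<\frac1{30}$ and $\mu=(r/\rho)^2=(1+\delta)^2$. By symmetry, Lemma 3.1(i) and continuity at the end points, it suffices to prove that $q>q_r$ on $(0,\frac12n\pi]$.

Suppose this is false, and let $s$ be the largest point of that interval at which $q\le q_r$. At this point define $\Delta$ by
$$
N\Delta=\frac14+\frac{3v_r-1}{4\mu}. \tag{3.1}
$$
From (1.13) and (1.15) we have $0\le D\le\Delta$, and $D=\Delta$ if $s<\frac12n\pi$.

We claim that
$$
v-1\ge\mu(1+\Delta)(v_r-1). \tag{3.2}
$$
If $s=\frac12n\pi$ both sides vanish. Otherwise $q\ge q_r$ on $[s,\frac12n\pi]$, and both $X$ and $X_r$ are odd about $\frac12n\pi$. Lemma 3.1(ii) then gives
$$
\frac{\rho\cot\Theta(s)}{G(v)}\ge r\cot\theta_r(s),
$$
and (3.2) follows on squaring.

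By (3.1), $\frac34(v_r-1)=\mu N\Delta-\frac14\mu-\frac12$. Hence (3.2), (1.8) and $D\le\Delta$ imply that
$$
\Psi:=\tfrac34+\mu(1+\Delta)\left(\mu N\Delta-\tfrac14\mu-\tfrac12\right)-(\rho^2-1)\left(\Delta+\kappa^2\Delta^2\right)\le0. \tag{3.3}
$$
We shall show that $\Psi$ is in fact positive.

Put $c=\frac14(\mu-1)(\mu+3)$ and $M=(\mu^2-1)N$. Using $\rho^2-1=N-\frac34$ and $(\kappa-1)(\rho^2-1)=3\kappa$, we find
$$
\Psi=-c+(M-c)\Delta+\left\{M+\tfrac34-3\kappa(\kappa+1)\right\}\Delta^2.
$$
Since $\delta<\frac1{30}$ and $\kappa\le\frac{39}{35}$,
$$
c<2.1\delta,\qquad M\ge(4+6\delta)\left(1-\tfrac14\delta\right)>4+4\delta,\qquad 3\kappa(\kappa+1)<7.1.
$$
Therefore
$$
\Psi>-2.1\delta+4\Delta-2.5\Delta^2. \tag{3.4}
$$

It remains to locate $\Delta$. From $v_r\ge1$, $\mu<1.07$ and (3.1) we get $\Delta>0.7\delta$. Also
$$
\tfrac12\pi\ge\theta_r(s)\ge\tfrac12\pi(1-n/r)\ge\pi/(4\rho),
$$
so that $\sin\theta_r(s)\ge3/(4\rho)$. Thus $N\Delta\le\frac34v_r\le\frac43\rho^2$, and so $\Delta<\frac32$.

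The right-hand side of (3.4) is concave in $\Delta$, and is positive at both $\Delta=0.7\delta$ and $\Delta=\frac32$. Hence $\Psi>0$, contradicting (3.3).

**Proof of (1.17).** Now let $r=n+\frac14=\rho-\frac14$. It suffices to prove that $q\le q_r$ on $[\pi,\frac12n\pi]$. Put $\chi=\frac12\pi-\Theta(s)$ and $\chi_r=\frac12\pi-\theta_r(s)$, both of which lie in $[0,\frac12\pi)$.

From (1.14) and $\rho\ge\frac{11}2$,
$$
v^{1/2}\le\csc(\pi/\rho)<\rho/2.9,\qquad \beta<0.4\rho^{-2}. \tag{3.5}
$$
Since $\tan\chi\le\chi v^{1/2}$, the last inequality of (1.14) gives
$$
r\chi_r=\tfrac12n\pi-s\ge\rho(\chi-\beta\tan\chi)\ge(\rho-0.14)\chi.
$$
Thus $\chi_r\ge(1+0.1/\rho)\chi$. Moreover, by (3.5),
$$
\chi\tan\chi\ge\sin\chi\tan\chi=(v-1)v^{-1/2}\ge2.9(v-1)/\rho.
$$
The concavity of the cosine now yields
$$
\cos\chi_r\le\cos\chi-(\chi_r-\chi)\sin\chi\le\left\{1-0.29(v-1)\rho^{-2}\right\}\cos\chi,
$$
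and hence
$$
v_r\ge v\left\{1+0.58(v-1)\rho^{-2}\right\}\ge v\left\{1+\tfrac12\beta(v-1)\right\}.
$$

Next we use (1.7) and the identity $2\beta N=\frac34(1+2\beta)$. These give
$$
ND\le\tfrac34(1+2\beta)\,v\left(1+\tfrac12\beta v\right)\le\tfrac34(1+2\beta)\left(1+\tfrac12\beta\right)v_r\le\left(\tfrac34+0.9\rho^{-2}\right)v_r .
$$
Finally, $(\rho/r)^2\ge1+1/(2\rho)$ and $3v_r-1\ge2v_r$. Therefore, by (1.13) and (1.15),
$$
\rho^2q\le\frac{3v_r-1}{4}+\frac{0.9\,v_r}{\rho^2}\le\frac{3v_r-1}{4}+\frac{v_r}{4\rho}\le\rho^2q_r,
$$
as required. ∎

## 4. Proof of Theorem 1.5

Let $\varphi_k=(k\pi+a)/r$ for $k\in\mathbb Z$. These are the zeros of $\sin(r\varphi-a)$, and the ones in $(0,\pi)$ are $\varphi_0,\ldots,\varphi_n$. Define
$$
\Omega(\varphi)=\frac1{e^{-2i(r\varphi-a)}-1}.
$$
Suppose that $A<B$ are not among the $\varphi_k$. Let $\phi$ be bounded and continuous for $A\le\operatorname{Re}\varphi\le B$, analytic in the interior, and real on the real axis. Then
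$$
\frac1r\sum_{A<\varphi_k<B}\phi(\varphi_k)=\frac1\pi\int_A^B\phi\,d\varphi+\frac2\pi\operatorname{Re}\int_0^\infty i\left\{(\phi\Omega)(A+iy)-(\phi\Omega)(B+iy)\right\}dy. \tag{4.1}
$$
This is a form of the Abel–Plana formula (cf. [14, Chap. 8, §3]). It follows by integrating $\phi(\varphi)\cot(r\varphi-a)$ around tall rectangles, using $\cot(r\varphi-a)=-i(1+2\Omega)$ in the upper half-plane and conjugate symmetry in the lower.

The sum in (1.18) equals $r^{-1}\sum_{k=0}^n|F(\varphi_k)|$, where
$$
F(\varphi)=\frac{(S\sin\varphi)^{1/2}}{\cos\theta-\cos\varphi}=\frac1{\varphi-\theta}+R(\varphi). \tag{4.2}
$$
With the principal square root, $R$ is analytic for $0<\operatorname{Re}\varphi<\pi$. We apply (4.1) to $-F$ on $(0,\theta-\epsilon)$ and to $F$ on $(\theta+\epsilon,\pi)$, and then let $\epsilon\to0^+$.

**The contributions from $0$ and $\pi$.** We have
$$
-F(iy)=\frac{e^{\pi i/4}(S\sinh y)^{1/2}}{\cosh y-\cos\theta},\qquad \operatorname{Re}\left\{e^{3\pi i/4}\Omega(iy)\right\}=b(e^{2ry}).
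$$
By symmetry, the contribution from $\pi$ is obtained from that at $0$ by reversing the sign of $\cos\theta$. Their sum is $E_1$, as given by (1.20).

Put $\alpha=\frac34\pi-2a$, and let $U\ge1$. If $r\ge n+\frac14$ then $|\alpha|\le\frac12\pi$, so that $b(U)\ge0$ and $E_1\ge0$.

If $r\ge n+\frac12$ then $|\alpha|\le\frac14\pi$. In this case we use
$$
(1-\cos\alpha)U+U^{-1}\ge2(1-\cos\alpha)^{1/2}\ge\sqrt2\,|\sin\alpha|,\qquad -2\cos2a=\sqrt2(\cos\alpha-\sin\alpha).
$$
On adding these we get
$$
U-2\cos2a+U^{-1}\ge U\cos\alpha+\sqrt2\cos\alpha>U\cos\alpha+2^{-1/2},
$$
which means that $b(U)<1/U$. Since $\sinh^2y+S^2\ge S^2\cosh^2y$ and $\sinh y\le y\cosh^2y$, it follows that
$$
E_1\le\frac{4}{\pi S^{3/2}}\int_0^\infty y^{1/2}e^{-2ry}\,dy=\frac{1}{(2\pi)^{1/2}(rS)^{3/2}}<\frac{0.4}{(rS)^{3/2}}.
$$

**The contributions from $\theta\pm\epsilon$.** Consider first the pole term of (4.2). Apply (4.1) to $(\varphi-\theta)^{-1}$ on $(\theta+\epsilon,B)$, and let $B\to\infty$ through midpoints of consecutive $\varphi_k$. Since
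$$
\sum_{l=0}^{m}\frac1{l+1-\tau}=\ln m-\psi(1-\tau)+o(1),
$$
the vertical integral at $\theta+\epsilon$ contributes $\pi^{-1}\{\ln(\epsilon r/\pi)-\psi(1-\tau)\}$. By reflection, the one at $\theta-\epsilon$ contributes $\pi^{-1}\{\ln(\epsilon r/\pi)-\psi(\tau)\}$.

In the limit, the regular term of (4.2) contributes
$$
E_2=\frac4\pi\operatorname{Re}\int_0^\infty iR(\theta+iy)\,\Omega(\theta+iy)\,dy .
$$
To bound this, put $\sigma=\sinh\frac12y$ and $\zeta=\sigma/\sin(\theta+\frac12iy)$, so that $|\zeta|^2=\sigma^2/(S^2+\sigma^2)<1$. From $S\sin(\theta+iy)=\sin^2(\theta+\frac12iy)+\sigma^2$ we find
$$
iR(\theta+iy)=\frac{(1+\zeta^2)^{1/2}}{2\sigma}-\frac1y .
$$
The binomial series gives $|(1+\zeta^2)^{1/2}-1|\le1-(1-|\zeta|^2)^{1/2}$. As $(S^2+\sigma^2)^{1/2}\ge S\cosh\frac12y$, we deduce that
$$
\frac{|(1+\zeta^2)^{1/2}-1|}{2\sigma}\le\frac{\sigma}{2(S^2+\sigma^2)^{1/2}\{S+(S^2+\sigma^2)^{1/2}\}}\le\frac{y}{8S^2}.
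$$
Also $0\le y^{-1}-(2\sigma)^{-1}\le y/24$, and hence $|R(\theta+iy)|\le y/(6S^2)$.

Further, with $U=e^{2ry}$,
$$
|\Omega(\theta+iy)|^{-2}=(U-1)^2+4U\sin^2s\ge(U+1)^2\sin^2s .
$$
Consequently
$$
|E_2\sin s|\le\frac{2}{3\pi S^2}\int_0^\infty\frac{y\,dy}{e^{2ry}+1}=\frac{\pi}{72(rS)^2}.
$$

**The integral along the real axis.** Collecting the above contributions, we have
$$
\sum_{k=0}^nK_r(s,k\pi)=\frac1\pi\left\{\Phi(\theta)+2\ln\frac r\pi-\psi(\tau)-\psi(1-\tau)\right\}+E_1+E_2, \tag{4.3}
$$
where
$$
\Phi(\theta)=\lim_{\epsilon\to0^+}\left\{\int_{\theta+\epsilon}^\pi F\,d\varphi-\int_0^{\theta-\epsilon}F\,d\varphi+2\ln\epsilon\right\}. \tag{4.4}
$$
At the midpoint, the substitution $\cos\varphi=t^2$ gives
$$
\Phi(\tfrac12\pi)=2\ln2+2\int_0^{\pi/2}\frac{(\cos\varphi)^{1/2}-1}{\sin\varphi}\,d\varphi
=2\ln2-\int_0^1\frac{4t\,dt}{(1+t)(1+t^2)}=3\ln2-\frac\pi2 .
$$
Set $h(\theta)=\Phi(\theta)-\Phi(\frac12\pi)$. Since $\psi(\frac12)=-\gamma-2\ln2$, equations (4.3) and (1.2) yield (1.18).

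To bound $h$ we use the identity
$$
\sin\theta\,\frac{\partial F}{\partial\theta}+\frac{\partial}{\partial\varphi}(F\sin\varphi)=-\tfrac12(\sin\theta\sin\varphi)^{1/2},
$$
which is verified by differentiating (4.2). Apply $\sin\theta\,(d/d\theta)$ to the expression in braces in (4.4), and insert this identity. The boundary terms are $\{\sin(\theta\pm\epsilon)-\sin\theta\}F(\theta\pm\epsilon)$, and each tends to $\cos\theta$, locally uniformly in $\theta$. Hence
$$
\Phi'(\theta)\sin\theta=2\cos\theta-\int_\theta^{\pi/2}(\sin\theta\sin\varphi)^{1/2}\,d\varphi .
$$
For $0<\theta\le\frac12\pi$ the integral lies between $0$ and $\cos\theta$, and so $\cot\theta\le\Phi'(\theta)\le2\cot\theta$. Integration and the symmetry $\Phi(\pi-\theta)=\Phi(\theta)$ give the bounds for $h$ in (1.19). ∎

## Appendix A. Proofs of Lemmas 1.2, 1.3, 2.1–2.3 and 3.1

*Proof of Lemma 1.2.* Direct integration gives
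$$
\langle W^{1/2}\rangle=\frac{\rho}{\pi N},\qquad\langle W\rangle=\frac1{4(\rho^2-1)},\qquad\langle W^2\rangle=\frac9{16(\rho^2-1)(\rho^2-4)}.
$$
Thus (1.7) follows from $1\le f(p)\le1+\frac32p$ and $|f(p)-2p^{1/2}|\le1$.

Next, $f'(p)=(1+p)^{-1/2}+\frac12(1+p)^{-3/2}$ is convex, and hence so is $\{f(p)-1\}/p=\int_0^1f'(pt)\,dt$. For $v>0$, Jensen's inequality for the probability measure with density $W/\langle W\rangle$ therefore gives
$$
u:=G(v)-1\ge\frac{f(p_0)-1}{9\kappa},\qquad p_0=\frac{v\langle W^2\rangle}{\langle W\rangle}=\frac{9\kappa v}{4(\rho^2-1)}. \tag{A.1}
$$

The inverse of $y=f(p)$ is $p(y)=\frac18\{y^2-4+y(y^2+8)^{1/2}\}$. Its third derivative, $24(y^2+8)^{-5/2}$, is decreasing for $y\ge1$. So by Taylor's theorem
$$
p(1+x)\le\tfrac23x+\tfrac5{27}x^2+\tfrac4{243}x^3\qquad(x\ge0).
$$
Taking $x=9\kappa u$ and using (A.1), we obtain
$$
\frac{3v}{4(\rho^2-1)}\le2u+5\kappa u^2+4\kappa^2u^3 .
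$$
Since $D=2u+u^2$, and $5\kappa\le1+4\kappa^2$ for $\kappa\ge1$, the right-hand side is at most $D+\kappa^2D^2$. ∎

*Proof of Lemma 1.3.* We first find a differential equation for $G$. Let
$$
L=4v^2(v-1)\partial_v^3+(18v^2-12v)\partial_v^2+(9v-4)\partial_v-\tfrac32,\qquad T=\sinh^2\tfrac12t .
$$
Then
$$
Lv^k=2(2k+1)\left(k+\tfrac32\right)\left(k-\tfrac12\right)v^k-4k^3v^{k-1},\qquad \partial_t^2T^k=k^2T^k+k\left(k-\tfrac12\right)T^{k-1}.
$$
By the binomial theorem, for $|vT|<1$,
$$
\mathcal F(v,t):=\frac2\pi\int_0^{\pi/2}f(vT\sin^2\alpha)\,d\alpha=\sum_{k=0}^\infty f_k(vT)^k,\qquad f_k=(-1)^k\frac{(-\frac12)_k(\frac32)_k}{(k!)^2}.
$$
The coefficient of $(vT)^k$ in $(L+4\partial_v\partial_t^2)\mathcal F$ is therefore
$$
2(2k+1)\left\{\left(k+\tfrac32\right)\left(k-\tfrac12\right)f_k+(k+1)^2f_{k+1}\right\}=0 .
$$
By analyticity, $(L+4\partial_v\partial_t^2)\mathcal F=0$ for all $v,t\ge0$.

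Multiply this equation by $\rho e^{-\rho t}$ and integrate over $t>0$. The derivatives involved are $\mathcal O(e^{3t})$ for bounded $v$, and $\partial_v\mathcal F=\mathcal O(t^2)$ as $t\to0$. Thus $G\in C^3[0,\infty)$, and two integrations by parts give $LG+4\rho^2G'=0$.

The derivative of the left-hand side of the following equation is $2G(LG+4\rho^2G')$, and $G(0)=1$. Hence, for $v\ge0$,
$$
2G\left\{4v^2(v-1)G''+(6v^2-4v)G'\right\}-4v^2(v-1)G'^2+(4\rho^2-3v)G^2=4\rho^2 .
$$
In terms of $g(\theta)=\rho^{-1}G(\csc^2\theta)$ and $V=\rho^2-\frac34\csc^2\theta$, this reads
$$
2gg''-g'^2+4Vg^2=4.
$$
As $ds/d\theta=1/g$, it follows that $g^{1/2}\sin s$ and $g^{1/2}\cos s$ are solutions of $d^2y/d\theta^2+Vy=0$.

Now Legendre's equation [7, Eq. 14.2.1] gives
$$
\omega'=-NP_n,\qquad (1-x^2)\omega''+N\omega=0, \tag{A.2}
$$
from which $(\sin\theta)^{-1/2}\omega(-\cos\theta)$ is a solution of the same equation in $\theta$. Also $X'=g\sin\theta$, which is the first formula of (1.13). By (1.7) this tends to $2/(\pi N)$ as $\theta\to0$ or $\pi$. Since $\omega(-1)=0$, we conclude that
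$$
\omega(X(s))=c\{X'(s)\}^{1/2}\sin s \tag{A.3}
$$
for some constant $c\ne0$.

On counting zeros we see that $X(k\pi)=x_k$, and that $\theta=\pi$ corresponds to $s=n\pi$. The symmetry of $X$ then follows from (1.9). From (A.3),
$$
\omega'(x_k)=(-1)^kc\{X'(k\pi)\}^{-1/2}\qquad(0\le k\le n).
$$
This proves (1.12). Together with (A.2) it shows that $X'(k\pi)P_n^2(x_k)$ is independent of $k$, and (1.11) follows from the value at $k=0$.

Under the change of variable $x=X(s)$ in (A.2), the function $y=(X')^{-1/2}\omega(X)$ satisfies $d^2y/ds^2=(q-Ng^2)y$. But $y=c\sin s$, and hence $q=Ng^2-1$. This is the second formula of (1.13).

Lastly, $\Theta(s)\ge s/\rho$ because $G\ge1$. Since $\Theta(\frac12n\pi)=\frac12\pi$, we also have
$$
\frac{s+\frac14\pi}{\rho}-\Theta(s)=\int_{\Theta(s)}^{\pi/2}\left\{1-\frac1{G(\csc^2\varphi)}\right\}d\varphi .
$$
By (1.7) the integrand lies between $0$ and $\beta\csc^2\varphi$, which gives (1.14). ∎

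*Proof of Lemma 2.1.* Since $\sum_k\ell_k=1$, the function $\lambda_n-1$ is twice the sum of the moduli of the negative $\ell_k$. By symmetry we may take $x\ge0$. We have $\lambda_1=1$ and $\lambda_2=1+x-x^2$, which settles $n=1,2$.

For $n=3$ the interior nodes are $\pm\xi$, where $\xi=5^{-1/2}$. On $[0,\xi]$ we have $\lambda_3=\frac32-\frac52x^2$, and on $[\xi,1]$
$$
\lambda_3-1=\frac{(1-x^2)(x-\xi)}{\xi(1-\xi^2)}\le\frac{1-\xi}{2\xi(1+\xi)}<0.43 .
$$

For $n=4$ the interior nodes are $0$ and $\pm\xi$, where $\xi=(3/7)^{1/2}$. Let $c=\frac14(3\xi+7)$. On $[0,\xi]$
$$
\lambda_4-1=\tfrac73x(\xi-x)(1+x)(c-x)\le\tfrac1{16}(1+c)^2<0.66,
$$
and the value at $x=\frac12\xi$ exceeds $0.63$. On $[\xi,1]$
$$
\lambda_4-1=(1-x)(x^2-\xi^2)\left(\tfrac{14}3+\tfrac{77}{12}x\right)\le\tfrac{133}{48}(1-\xi)^2(1+\xi)<0.55 .
$$
The stated values follow. ∎

*Proof of Lemma 2.2.* Let $u=\tau-\frac12$. The partial fraction series for $\psi$ gives
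$$
\eta(\tau)=\sum_{k=0}^\infty\frac{2u^2}{(k+\frac12)\{(k+\frac12)^2-u^2\}}\le\frac72\zeta(3)\left\{\frac1{1-4u^2}-1\right\},
$$
where $\zeta$ is the Riemann zeta function. By the product formula for the cosine, $\sin\pi\tau=\cos\pi u\le1-4u^2$. Since $7\zeta(3)/(2\pi)<1.34$, the expression in the lemma is at most $B\sin\pi\tau+1.34(1-\sin\pi\tau)$. ∎

*Proof of Lemma 2.3.* By symmetry we may assume that $s\le\frac12n\pi$. With $\theta=\theta_\rho(s)$, equation (1.13) gives
$$
w=\frac{G(\csc^2\Theta)\sin\Theta}{\sin\theta}.
$$
If $s\ge\pi$, then (1.14) shows that $\frac45\theta\le\Theta\le\theta$ and $\theta-\Theta=\mathcal O(\rho^{-2}\theta^{-1})$. In view of (1.7), both $G$ and $\sin\Theta/\sin\theta$ are then $1+\mathcal O(\rho^{-2}\theta^{-2})$.

If $s\le\pi$, then $\rho\sin\theta$ lies between two positive constants. Moreover $G\sin\Theta\le\sin\theta+2\rho/(\pi N)$ by (1.7) and (1.14). Thus $w=\mathcal O(1)$, which is the assertion in this range. ∎

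*Proof of Lemma 3.1.* Regarded as functions of $s$,
$$
y_1=\frac{|Y(s)-Y(t)|}{\{Y'(s)Y'(t)\}^{1/2}},\qquad y_2=\left\{\frac{Y'(t)}{Y'(s)}\right\}^{1/2}
$$
satisfy $y''=q_Yy$ on the given interval, and are positive away from $t$. Define $z_1$ and $z_2$ in the same way from $Z$. Then
$$
(y_j'z_j-y_jz_j')'=(q_Y-q_Z)y_jz_j\ge0\qquad(j=1,2).
$$
The expression in parentheses on the left vanishes at $t$ for $j=1$, and under the hypothesis of (ii) it does so for $j=2$ as well. In these cases $y_j/z_j$, which tends to $1$ at $t$, is nondecreasing as one moves away from $t$.

Part (i) follows since $y_1=1/K_Y$. Part (ii) follows since, under its hypothesis, $y_1y_2=|Y|/Y'$. ∎
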